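\documentclass[a4paper]{article}

\usepackage{amssymb, amsthm, amsmath, esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ndim}{{\bar{n}}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\sff}{\mathrm{I{\mkern -1mu}I}}
\newcommand{\blank}{{\mkern 2mu\cdot\mkern 2mu}}
\let\div\relax\DeclareMathOperator{\div}{div}
\DeclareMathOperator*{\esssup}{ess \, sup}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A pointwise characterisation of $\infty$-harmonic maps for every orthogonally invariant norm}
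\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the critical points of the $L^\infty$-norm of the derivative among Lipschitz maps between closed Riemannian manifolds. For orthogonally invariant norms that are sufficiently smooth and strongly convex, Moser has characterised them through a vector-valued $1$-current, which is moreover stationary. He asked whether the characterisation and the stationarity extend to the operator norm. We prove both for every orthogonally invariant norm. In particular, a map is critical for the Lipschitz constant exactly when its graph carries a stationary $1$-varifold of maximally stretched directions.

The equations hold pointwise, with classical derivatives, although the current may be singular. We determine the norms for which the map must be differentiable almost everywhere on the current, and in the strongly convex case we find the optimal rate. Finally, we remove the orthogonal invariance for strictly convex integrands, and show that the characterisation fails without either assumption.
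\end{abstract}

\section{Introduction}

Throughout this paper, $M$ and $N$ are closed Riemannian manifolds with $\dim M = m$ and $\dim N = n$, and $N$ is isometrically embedded in $\R^\ndim$. For a Lipschitz map $u \colon M \to N$, we set
\[
E_\infty(u) = \esssup_{x \in M} |du(x)|_f,
\]
where $|\blank|_f$ is an orthogonally invariant norm. The main examples are the Schatten norms $|\blank|_p$, among them the trace norm ($p = 1$), the Hilbert-Schmidt norm ($p = 2$), and the operator norm ($p = \infty$). In the last case, $E_\infty(u)$ is the Lipschitz constant of $u$. The following notion of a critical point is due to Moser \cite{Moser:26}, whose functional differs from ours by a factor $\sqrt{2}$.

\begin{definition} \label{def:harmonic}
Let $\dist_{C^0}$ denote the uniform distance. We say that $u \in C^{0, 1}(M; N)$ is \emph{$\infty$-harmonic} if
\[
E_\infty(v) \ge E_\infty(u) - o\bigl(\dist_{C^0}(u, v)\bigr)
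\]
as $v \in C^{0, 1}(M; N)$ tends to $u$ uniformly.
\end{definition}

The main theorems of \cite{Moser:26} concern \emph{regular} norms, whose squares are strongly convex and of class $C^{1, 1}$. They state that $u$ is $\infty$-harmonic if, and only if, there is a vector-valued $1$-current that has no boundary relative to $u$ and represents $du$ in the sense of a limit of mollifications. The current constructed there is also stationary for a mass functional. For all other norms, only a weak necessary condition is obtained. Whether there is a converse for the operator norm, and whether the current is stationary, is left as an open question after \cite[Theorem 6]{Moser:26}. We answer both parts affirmatively, for every norm $|\blank|_f$, and we dispense with the mollifications.

A \emph{current along $u$} is a functional on $\R^\ndim$-valued $1$-forms given by
\[
T(\psi) = \int_M \tr(\vec{T} \psi) \, d\|T\|.
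\]
Here $\|T\|$ is a Radon measure and $\vec{T}(x) \colon \R^\ndim \to T_xM$ is a Borel field of linear maps, with $|\vec{T}(x)|_2 = 1$, that vanish on the normal space of $N$ at $u(x)$. We say that $u$ is \emph{differentiable along $T$} at $x$ if the restriction of $u \circ \exp_x$ to the subspace $\im \vec{T}(x)$ is differentiable at $0$. Its derivative, extended by $0$ on the orthogonal complement, is denoted by $d_T u(x)$. We write $\partial^u T = 0$ if this derivative exists $\|T\|$-almost everywhere and
\begin{equation} \label{eq:boundary}
\int_M \tr\bigl(\vec{T}\, (d_x \zeta + d_y \zeta \, d_T u)\bigr) \, d\|T\| = 0
\end{equation}
for all smooth $\zeta \colon M \times N \to \R^\ndim$ with $\zeta(x, y) \in T_y N$. The partial derivatives of $\zeta$ are evaluated at $(x, u(x))$. For $u \in C^1(M; N)$, this is the equation of the same name in \cite{Moser:26}, written without a frame on $N$.

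The following is a short version of our main results.

\begin{theorem} \label{thm:simplified}
Let $|\blank|_f$ be any orthogonally invariant norm, and let $u \in C^{0, 1}(M; N)$ with $e = E_\infty(u) > 0$. Then $u$ is $\infty$-harmonic if, and only if, there is a current $T \neq 0$ along $u$ such that $\partial^u T = 0$ and
\begin{equation} \label{eq:pointwise}
\tr(\vec{T} \, d_T u) = e |\vec{T}|_* \quad \text{$\|T\|$-almost everywhere},
\end{equation}
where $|\blank|_*$ is the dual norm. For every such current, the tensor $S = \vec{T} \, d_T u$ is symmetric and positive semidefinite, and
\begin{equation} \label{eq:stationary}
\int_M \tr(S \, \nabla \xi) \, d\|T\| = 0
\end{equation}
for all smooth vector fields $\xi$ on $M$.
\end{theorem}

For $p = 2$, we have $S = e \vec{T} \vec{T}^*$, and \eqref{eq:stationary} is the stationarity condition of \cite[Theorem 4]{Moser:26}. For $p = \infty$, we find that $S = e (\vec{T} \vec{T}^*)^{1/2}$, so that \eqref{eq:stationary} is again a condition on $T$ alone. In this case, the two equations \eqref{eq:boundary} and \eqref{eq:stationary} merge into one. Recall that a $1$-varifold in a manifold is a Radon measure $W$ on the bundle of tangent lines. It is stationary if $\int \langle \nabla_w Y, w \rangle \, dW = 0$ for every smooth vector field $Y$, where $w$ is a unit vector spanning the line \cite{Simon:83}.

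\begin{theorem} \label{thm:varifold}
Let $p = \infty$, and let $u \colon M \to N$ have Lipschitz constant $e > 0$. Then $u$ is $\infty$-harmonic if, and only if, there is a non-zero stationary $1$-varifold in $M \times N$ that is concentrated on the lines
\[
\R (a, b) \subseteq T_xM \times T_{u(x)} N \quad \text{with } x \in M, \ |a| = 1, \ |b| = e.
\]
\end{theorem}

This varifold plays the role, in all dimensions and without any curvature assumption, of a maximally stretched measured lamination in Thurston's theory \cite{Thurston:98}. In general it has no further structure: for the identity map of $M$, the diagonal copy of any stationary $1$-varifold in $M$ will do.

For many norms, $u$ is also differentiable in the directions transversal to $T$. This is the case for all Schatten norms with $p < \infty$, but not for $p = \infty$. For $p = 2$, we can be more precise.

\begin{theorem} \label{thm:HS}
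Let $p = 2$, and let $u$ and $T$ be as in Theorem \ref{thm:simplified}. Then at $\|T\|$-almost every point $x$, the map $u$ is differentiable with $du(x) = e \vec{T}(x)^*$, and the mean of $|du - du(x)|_2^2$ over the ball of radius $r$ about $x$ is $o(r^2 |\log r|^\beta)$ for every $\beta > 1$. The last statement is false in general for $\beta = 1$.
\end{theorem}

The full results also contain optimal second order inequalities for $E_\infty$ and for the mass. In addition, we consider integrands $F(x, u, du)$ with no symmetry at all. It turns out that strict convexity of a $C^1$-integrand can replace the orthogonal invariance, whereas convexity alone cannot.

We do not use $p$-harmonic approximations. The current comes from the Hahn-Banach theorem, and a weak form of the equivalence then follows quickly. The main work is to pass to pointwise statements. Comparing $u$ with its local averages, we show that the defect in \eqref{eq:pointwise} at distance $r$ is of order $r^2$ in the mean. Without strict convexity, this defect does not control $du$ pointwise. By the orthogonal invariance, however, it controls the divergence and the curl of the vector field $\vec{T}(x) u$ for frozen $x$, and so we can use elliptic theory.

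After a review of the literature in Section \ref{sct:literature}, we fix our notation in Section \ref{sct:tools} and state the full results in Section \ref{sct:results}. Sections \ref{sct:norm} and \ref{sct:averages} contain preparatory estimates. We prove the differentiability in Section \ref{sct:pointwise}, the equivalence in Section \ref{sct:equivalence}, and the stationarity in Section \ref{sct:stationarity}. General integrands are the subject of Section \ref{sct:general}, and Section \ref{sct:examples} gives the examples showing that the results are sharp.

\section{The literature on currents and supremal functionals} \label{sct:literature}

The scalar theory of $\infty$-harmonic functions, begun by Aronsson \cite{Aronsson:67}, rests on comparison principles \cite{Jensen:93} that have no counterpart for maps. Equations in divergence form with a measure as a coefficient were studied by Evans and Yu \cite{Evans-Yu:05}, and for systems by Katzourakis \cite{Katzourakis:21}, among others. Katzourakis and Moser \cite{Katzourakis-Moser:25} introduced the vector-valued currents for the Dirichlet problem with the Hilbert-Schmidt norm in Euclidean space. They showed that the identity $\partial T(u) = E_\infty(u) \M(T)$ encodes the relationship between $T$ and $du$, and that it makes $T$ mass minimising. Our Definition \ref{def:calibration} combines this identity with the weak boundary condition of Moser \cite{Moser:26}, whose paper is the closest to ours. One-sided derivatives of supremal functionals, similar to those in Section \ref{sct:general}, have recently been computed in great generality by Katzourakis \cite{Katzourakis:26}.

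For the operator norm, Thurston \cite{Thurston:98} and Gu\'eritaud and Kassel \cite{Gueritaud-Kassel:17} studied minimisers between hyperbolic manifolds and their maximally stretched laminations. Daskalopoulos and Uhlenbeck \cite{DU:22} obtained limit measures for maps between hyperbolic surfaces, including a conserved energy-momentum tensor that corresponds to $S\|T\|$. In Euclidean space, Ciosmak \cite{Ciosmak:21} used the Hahn-Banach theorem to prove a duality between Lipschitz maps and matrix-valued measures. He also determined the equality cases of the matrix H\"older inequality. From these he obtained a positive semidefinite transport density, assuming that the map is differentiable almost everywhere with respect to the measure. Lemma \ref{lem:matrix} below is a stability version of such an equality statement.

Tangential derivatives with respect to a measure appear in the optimality conditions of Bouchitt\'e and Buttazzo \cite{BB:01}. Alberti and Marchese \cite{AM:16} proved that every Lipschitz map is differentiable along a normal current almost everywhere. Thus the mere existence of $d_T u$ could also be deduced from their work, which we do not use. The transversal differentiability and the rates, on the other hand, depend on the variational problem and fail for general Lipschitz maps.

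\section{Tools and notation} \label{sct:tools}

Let $V$ and $V'$ be Euclidean spaces with $\dim V = m$. For $A \in \Lin(V; V')$, let $s(A) \in \R^m$ list the eigenvalues of $(A^*A)^{1/2}$ in decreasing order. We fix a symmetric gauge function $f$, that is, a norm on $\R^m$ invariant under permutations and changes of sign, and set
\[
|A|_f = f(s(A)), \qquad |Q|_* = \sup_{|A|_f \le 1} \tr(QA) \quad \text{for } Q \in \Lin(V'; V).
\]
Every orthogonally invariant norm arises in this way. Moreover, $f$ is non-decreasing in each variable on $[0, \infty)^m$, and
\begin{equation} \label{eq:ideal}
|L A L'|_f \le |L|_\infty |A|_f |L'|_\infty, \qquad |L Q L'|_* \le |L|_\infty |Q|_* |L'|_\infty
\end{equation}
for linear maps $L$ and $L'$ \cite[Chapter IV]{Bhatia:97}. We abbreviate $|\blank|_2$ to $|\blank|$.

\begin{definition}
Let $l = \min\{m, n\}$. The norm $|\blank|_f$ is \emph{strictly monotone} if $f(y) < f(z)$ for all distinct $y, z \in \R^l \times \{0\}$ with $0 \le y_i \le z_i$ for every $i$. It is \emph{strongly convex} if $|\blank|_f^2 - c |\blank|^2$ is convex for some $c > 0$.
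\end{definition}

The Schatten norms with $1 \le p < \infty$ are strictly monotone. Regular norms are strongly convex by \cite[Proposition 18]{Moser:26}.

Let $\pi$ be the nearest point projection onto $N$, and let $P(y) = d\pi(y)$ be the orthogonal projection onto $T_yN$ for $y \in N$. There is a constant $C_0 > 0$ such that
\begin{gather}
|(I - P(y))(z - y)| \le C_0 |z - y|^2, \label{eq:normal} \\
|d\pi(y + w)|_\infty \le 1 + C_0 \bigl(|(I - P(y)) w| + |w|^2\bigr) \label{eq:projection}
\end{gather}
for $y, z \in N$ and small $w \in \R^\ndim$. (For the second inequality, compare $d\pi$ at $y + w$ and at $\pi(y + w)$.) For tangent vectors $X$ and $Y$ of $N$, the second fundamental form $\sff(X, Y) = (dP(X)) Y$ is normal. When $u$ is given, we write $\phi^\perp = \phi - P(u) \phi$ for $\phi \colon M \to \R^\ndim$.

For $h \in T_xM$, let $\tau_h$ be the parallel transport along the geodesic $t \mapsto \exp_x(th)$, $0 \le t \le 1$. For a Lipschitz map $w \colon M \to \R^\ndim$, we compare the derivatives at nearby points by means of
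\[
A_x^w(h) = dw(\exp_x h) \, \tau_h \in \Lin(T_xM; \R^\ndim), \qquad A_x = A_x^u.
\]
This is defined for every $x$ and Lebesgue-almost every small $h$. We write $B_r$ for the ball of radius $r$ about $0$ in $T_xM$. Means over $B_r$ always refer to the Lebesgue measure.

The currents along $u$ are those denoted by $T^\dagger$ in \cite{Moser:26}. Their mass is
\[
\M_f(T) = \int_M |\vec{T}|_* \, d\|T\| = \sup \bigl\{T(\psi) \colon \psi \text{ continuous}, \ |\psi|_f \le 1\bigr\}.
\]

\begin{definition} \label{def:calibration}
A current $T \neq 0$ along $u$ is a \emph{calibration} for $u$ if there is a constant $C$ with
\begin{equation} \label{eq:weak}
|T(d\phi)| \le C \|\phi^\perp\|_{C^0} \quad \text{for all } \phi \in C^\infty(M; \R^\ndim),
\end{equation}
and if the continuous extension $\partial T$ of $\phi \mapsto T(d\phi)$ to $C^0(M; \R^\ndim)$ satisfies
\begin{equation} \label{eq:calibration}
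\partial T(u) = E_\infty(u) \M_f(T).
\end{equation}
\end{definition}

\section{Main results} \label{sct:results}

In the first three theorems, $f$ is an arbitrary symmetric gauge function and $u \in C^{0, 1}(M; N)$ is a map with $e = E_\infty(u) > 0$.

\begin{theorem} \label{thm:equivalence}
Let $\kappa \ge 0$ be an upper bound for the sectional curvature of $N$. The following statements are equivalent.
\begin{enumerate}
\item \label{i:harmonic} The map $u$ is $\infty$-harmonic.
\item \label{i:directional} For every $\phi \in C^{0, 1}(M; \R^\ndim)$,
\[
\limsup_{t \searrow 0} \frac{E_\infty(\pi(u + t\phi)) - e}{t} \ge 0.
\]
\item \label{i:calibration} There is a calibration for $u$.
\item \label{i:pointwise} There is a current $T \neq 0$ along $u$ satisfying $\partial^u T = 0$ and \eqref{eq:pointwise}.
\item \label{i:cosine} For every Lipschitz vector field $X$ along $u$ with $\sqrt{\kappa} \|X\|_{C^0} \le \frac{\pi}{2}$,
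\[
E_\infty(\exp_u X) \ge e \cos\bigl(\sqrt{\kappa} \|X\|_{C^0}\bigr).
\]
\end{enumerate}
Moreover, the currents in \ref{i:pointwise} are exactly the calibrations for $u$.
\end{theorem}

The implication from \ref{i:harmonic} to \ref{i:calibration} is a reformulation of \cite[Theorem 15]{Moser:26}; we derive \ref{i:calibration} from the weaker condition \ref{i:directional}. That condition shows that the $C^{0, 1}$-distance would give the same critical points as the uniform distance in Definition \ref{def:harmonic}. Statement \ref{i:cosine} is the sharp local form of \cite[Proposition 2]{Moser:26}. If $\kappa = 0$, it says that $u$ minimises $E_\infty$ in its homotopy class.

\begin{theorem} \label{thm:stationary}
Every calibration $T$ for $u$ satisfies \eqref{eq:stationary}. Furthermore, let $\kappa \ge 0$ be an upper bound for the sectional curvature of $M$, and let $\Phi(x) = \exp_x \xi(x)$ for a smooth vector field $\xi$ with $\sqrt{\kappa} \|\xi\|_{C^0} \le \frac{\pi}{2}$. Then
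\begin{equation} \label{eq:mass}
\int_M |d\Phi \, \vec{T}|_* \, d\|T\| \ge \M_f(T) \cos\bigl(\sqrt{\kappa} \|\xi\|_{C^0}\bigr).
\end{equation}
\end{theorem}

If $\Phi$ is a diffeomorphism, the left-hand side is the mass of the push-forward $\Phi_\# T$. So $T$ is a critical point of $\M_f$ even when this functional has no first variation.

\begin{theorem} \label{thm:regularity}
Let $T$ be a calibration for $u$.
\begin{enumerate}
\item \label{r:all} At $\|T\|$-almost every $x$, the derivative $Z = d_T u(x)$ exists and satisfies $|Z|_f = e$ and \eqref{eq:pointwise}. The tensor $\vec{T}(x) Z$ is symmetric and positive semidefinite, and for every $\alpha \in (0, 1)$,
\begin{equation} \label{eq:rate}
\fint_{B_r} \Bigl(|\vec{T}(x)(A_x - Z)|^2 + |(A_x - Z) \vec{T}(x)|^2\Bigr) \, dh = O(r^{2\alpha}) \quad \text{as } r \searrow 0.
\end{equation}
\item \label{r:monotone} If the norm is strictly monotone, then at $\|T\|$-almost every $x$, the map $u$ is differentiable with $du(x) = d_T u(x)$, and
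\begin{equation} \label{eq:Lebesgue}
\lim_{r \searrow 0} \fint_{B_r} |A_x - du(x)|^2 \, dh = 0.
\end{equation}
\item \label{r:convex} If the norm is strongly convex, then the conclusion of \ref{r:monotone} holds as well. If, in addition, $\omega \colon (0, 1] \to (0, \infty)$ is non-decreasing and
\begin{equation} \label{eq:test}
\int_0^1 \frac{r \, dr}{\omega(r)^2} < \infty,
\end{equation}
then the mean in \eqref{eq:Lebesgue} is $o(\omega(r)^2)$ at $\|T\|$-almost every $x$.
\end{enumerate}
\end{theorem}

These statements are optimal in the following sense.

\begin{proposition} \label{prp:sharp}
\begin{enumerate}
\item \label{s:cosine} Equality can occur in Theorem \ref{thm:equivalence}\ref{i:cosine} and in \eqref{eq:mass}, for every admissible value of the angle.
\item \label{s:monotone} If the norm is not strictly monotone, then there are tori $M$ and $N$ of dimensions $m$ and $n$ and an $\infty$-harmonic map $u$ that is differentiable at no point of the support of any calibration.
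\item \label{s:everywhere} For $p = 2$, there is a map $S^2 \to S^2$ that has a calibration with full support but is not differentiable everywhere.
\item \label{s:rate} Let $p = 2$, and let $\omega \colon (0, 1] \to (0, \infty)$ be non-decreasing. If \eqref{eq:test} fails, then there are $M$, $N$, $u$, and a calibration $T$ such that at $\|T\|$-almost every $x$,
\[
\limsup_{r \searrow 0} \omega(r)^{-2} \fint_{B_r} |A_x - du(x)|^2 \, dh = \infty.
\]
\end{enumerate}
\end{proposition}

Theorems \ref{thm:simplified} and \ref{thm:HS} are contained in these results, and Theorem \ref{thm:varifold} is deduced from them in Section \ref{sct:stationarity}. For an individual norm that is not strongly convex, we do not determine the exact rate in \eqref{eq:rate}.

We now give up the orthogonal invariance. Let $F$ be a function of $x \in M$, $y \in N$, and $A \in \Lin(T_xM; T_yN)$, and set $E_F(u) = \esssup_M F(x, u, du)$. We extend $F$ to all $y$ near $N$ and all $A \in \Lin(T_xM; \R^\ndim)$ by
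\[
F(x, y, A) = F\bigl(x, \pi(y), d\pi(y) A\bigr),
\]
and denote the partial derivatives of this extension by $F_y$ and $F_A$.

\begin{theorem} \label{thm:general}
Suppose that $F$, before the extension, is of class $C^1$, has compact sublevel sets, and is strictly convex in $A$. Let $u \in C^{0, 1}(M; N)$ and $e = E_F(u)$. Then statements \ref{i:harmonic} and \ref{i:directional} of Theorem \ref{thm:equivalence}, with $E_F$ in place of $E_\infty$, are both equivalent to the following: there is a probability measure $\mu$ on $M$ such that $u$ is differentiable with $F(x, u, du) = e$ at $\mu$-almost every point, and
\begin{equation} \label{eq:EL}
\int_M \bigl(F_A(x, u, du) \, d\phi + F_y(x, u, du) \, \phi\bigr) \, d\mu = 0 \quad \text{for all } \phi \in C^\infty(M; \R^\ndim).
\end{equation}
For any such measure, \eqref{eq:Lebesgue} holds $\mu$-almost everywhere, and
\begin{equation} \label{eq:Noether}
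\frac{d}{dt}\Big|_{t = 0} \int_M F\bigl(\Phi_t(x), u(x), du(x) \, d\Phi_t(x)^{-1}\bigr) \, d\mu(x) = 0
\end{equation}
whenever $\Phi_t(x) = \exp_x(t\xi(x))$ for a smooth vector field $\xi$.
\end{theorem}

Here the current is $F_A(x, u, du) \mu$, and \eqref{eq:Noether} expresses its stationarity. Thus either of the two structural assumptions of \cite{Moser:26} is enough on its own. They cannot both be omitted.

\begin{proposition} \label{prp:counterexample}
There are $M$ and $N$, an integrand $F$ of class $C^1$ that is the square of a norm in $A$, and a smooth map $u$ such that \ref{i:directional} and the condition of Theorem \ref{thm:general} hold, but \ref{i:harmonic} fails.
\end{proposition}

\section{Properties of the norm} \label{sct:norm}

The following lemma will take the place of strict convexity.

\begin{lemma} \label{lem:matrix}
Let $A \in \Lin(V; V')$ with $|A|_f \le e$, let $Q \in \Lin(V'; V)$, and set $\delta = e|Q|_* - \tr(QA) \ge 0$. If $X = QA$ or $X = AQ$, then there is a symmetric, positive semidefinite $Y$ with
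\[
|X - Y|^2 \le 2e |Q|_* \, \delta.
\]
In particular, $|X - X^*|^2 \le 8e|Q|_* \, \delta$.
\end{lemma}

\begin{proof}
Take a polar decomposition $X = UY$ with $U$ orthogonal. Then $\tr Y = \tr(U^* X)$ equals $\tr(QAU^*)$ or $\tr(QU^*A)$. By the orthogonal invariance, $\tr Y \le e|Q|_*$. Since $2I - U - U^*$ is positive semidefinite and $Y^2 \le (\tr Y) Y$, we obtain
\[
|X - Y|^2 = \tr\bigl(Y^2 (2I - U - U^*)\bigr) \le 2 (\tr Y) (\tr Y - \tr X) \le 2e|Q|_* \, \delta. \qedhere
\]
\end{proof}

We combine it with a pointwise estimate for the div-curl system. The proof is Campanato's iteration \cite[Chapter III]{Giaquinta:83}.

\begin{lemma} \label{lem:div-curl}
Let $X$ be a Lipschitz vector field near $0 \in \R^m$, let $c \in \R$ and $\alpha \in (0, 1)$, and suppose that
\[
\fint_{B_r} \bigl(|\div X - c|^2 + |dX - dX^*|^2\bigr) \, dh = O(r^{2\alpha}).
\]
Then there is a matrix $S$ with $\fint_{B_r} |dX - S|^2 \, dh = O(r^{2\alpha})$.
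\end{lemma}

\begin{proof}
Write $\|\blank\|_r$ for the root mean square over $B_r$. Let $S_r$ be the mean of $dX$ over $B_r$ and $\Psi(r) = \|dX - S_r\|_r$. We have $\Delta X = \div G$ weakly, where $G = dX - dX^* + (\div X - c) I$ and the divergence is taken row by row. If $H$ is harmonic in $B_r$ with the boundary values of $X$, then $\|dX - dH\|_r \le \|G\|_r = O(r^\alpha)$. For $\theta \le \frac{1}{2}$, interior estimates for harmonic functions give
\[
\|dH - dH(0)\|_{\theta r} \le C_m \theta \|dH - S_r\|_r.
\]
Hence $\Psi(\theta r) \le C_m \theta \Psi(r) + C_\theta r^\alpha$. Choosing $\theta$ with $C_m \theta \le \frac{1}{2} \theta^\alpha$ and iterating, we find that $\Psi(r) = O(r^\alpha)$. As $|S_{r'} - S_r| \le 2^{m/2} \Psi(r)$ for $\frac{r}{2} \le r' \le r$, the means converge to some $S$ with $|S_r - S| = O(r^\alpha)$.
\end{proof}

\section{Averages and geodesic homotopies} \label{sct:averages}

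A Jacobi field along $s \mapsto \exp_x(sh)$ satisfies
\begin{equation} \label{eq:Jacobi}
J(1) = \tau_h\bigl(J(0) + J'(0)\bigr) + O\bigl(|h|^2 (|J(0)| + |J'(0)|)\bigr)
\end{equation}
for small $h$, as is seen by writing the Jacobi equation in a parallel frame. Therefore, if $w$ is Lipschitz and $\Phi_t(x) = \exp_x(t\xi(x))$ for a smooth vector field $\xi$, then
\begin{equation} \label{eq:expansions}
d(w \circ \exp_x)(h) = A_x^w(h) + O(|h|^2), \qquad d\Phi_t = \tau_{t\xi}(I + t \nabla \xi) + O(t^2).
\end{equation}

Fix a radial function $\rho \in C_0^\infty(B_1)$ with $\rho \ge 0$ and $\int \rho \, dh = 1$ that is positive on $\overline{B_{1/2}}$. For $w \in C^{0, 1}(M; \R^\ndim)$ and small $r > 0$, define
\[
w_r(x) = \int_{T_xM} w(\exp_x(rh)) \rho(h) \, dh.
\]

\begin{lemma} \label{lem:average}
The map $w_r$ is smooth, $|w_r - w| \le Cr$, and
\begin{equation} \label{eq:average}
\left|dw_r(x) - \int_{T_xM} A_x^w(rh) \rho(h) \, dh\right| \le Cr^2,
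\end{equation}
where $C$ is independent of $x$ and $r$. In particular, $E_\infty(w_r) \le E_\infty(w) + O(r^2)$. If $w$ is differentiable at $x$, then $dw_r(x) \to dw(x)$.
\end{lemma}

\begin{proof}
The map $w_r$ is the integral of $w$ against a smooth kernel, and the first estimate is clear. To differentiate it in the direction $a \in T_xM$, move $x$ along a geodesic and move $h$ by parallel transport, which preserves $\rho(h) \, dh$. This gives
\[
dw_r(x) a = \int_{T_xM} dw(\exp_x(rh)) J(1) \, \rho(h) \, dh,
\]
where $J$ is the Jacobi field along $s \mapsto \exp_x(srh)$ with $J(0) = a$ and $J'(0) = 0$. The formula is immediate for smooth $w$ and follows in general by approximation in $W^{1, 1}$. Now \eqref{eq:Jacobi} gives \eqref{eq:average}. For the last statement, use \eqref{eq:expansions} in \eqref{eq:average} and integrate by parts.
\end{proof}

If $T$ satisfies \eqref{eq:weak}, it follows that for every Lipschitz map $w$,
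\begin{equation} \label{eq:duality}
\partial T(w) = \lim_{r \searrow 0} T(dw_r) \le E_\infty(w) \M_f(T).
\end{equation}

The next lemma is a variant of the familiar convexity of energies along geodesic homotopies in non-positive curvature.

\begin{lemma} \label{lem:homotopy}
Let $w$ be a Lipschitz map from $M$ to a closed manifold with sectional curvature at most $\kappa$, where $\kappa \ge 0$. Let $X$ be a Lipschitz vector field along $w$ with $\theta = \sqrt{\kappa} \|X\|_{C^0} \le \frac{\pi}{2}$. Set $w^t = \exp_w(tX)$ and $\gamma(t) = \sin(t\theta)/\sin \theta$, with $\gamma(t) = t$ if $\theta = 0$. Then for $t \in [0, 1]$, at every point where $w$ and $X$ are differentiable,
\[
dw^t = L_0 \, dw^0 + L_1 \, dw^1
\]
for some linear maps with $|L_0|_\infty \le \gamma(1 - t)$ and $|L_1|_\infty \le \gamma(t)$.
\end{lemma}

\begin{proof}
Any Jacobi field $J$ along $t \mapsto w^t(x)$ satisfies $|J|'' \ge -\theta^2 |J|$ where $J \neq 0$. We claim that
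\[
|J(t)| \le q(t) := \gamma(1 - t) |J(0)| + \gamma(t) |J(1)|.
\]
Otherwise $(|J| - q)/\cos(2t - 1)$ has a positive maximum $\sigma$ at an interior point, where $J \neq 0$. There the function $|J| - q - \sigma \cos(2t - 1)$ has a maximum as well, but its second derivative is at least $\sigma (4 - \theta^2) \cos(2t - 1) > 0$. This proves the claim.

Consequently, $J \mapsto (J(0), J(1))$ is injective and thus bijective, and $J(t) = L_0 J(0) + L_1 J(1)$ with the stated bounds. It remains to note that $t \mapsto dw^t(x) a$ is a Jacobi field for every $a \in T_xM$.
\end{proof}

We will use this together with the following observation, which is proved by differentiating at $t = 0$. For a function $g \colon [0, 1] \to \R$,
\begin{equation} \label{eq:cosine}
g(0) - o(t) \le g(t) \le \gamma(1 - t) g(0) + \gamma(t) g(1) \quad \text{implies} \quad g(1) \ge g(0) \cos \theta.
\end{equation}

\section{Pointwise differentiability} \label{sct:pointwise}

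In this section, $T$ is a calibration for $u$. We consider the defect
\[
\delta_x(h) = e |\vec{T}(x)|_* - \tr\bigl(\vec{T}(x) A_x(h)\bigr),
\]
which is bounded and non-negative.

\begin{lemma} \label{lem:defect}
For all small $r$,
\begin{equation} \label{eq:defect}
\int_M \fint_{B_r} \delta_x \, dh \, d\|T\|(x) \le Cr^2.
\end{equation}
If $\omega$ is non-decreasing and satisfies \eqref{eq:test}, then $\fint_{B_r} \delta_x \, dh = o(\omega(r)^2)$ for $\|T\|$-almost every $x$.
\end{lemma}

\begin{proof}
The point $u_r(x)$ is an average of points of $N$ at distance $O(r)$ from $u(x)$. So $(u_r - u)^\perp = O(r^2)$ by \eqref{eq:normal}. From \eqref{eq:average}, \eqref{eq:calibration}, and \eqref{eq:weak}, we obtain
\begin{align*}
\int_M \int_{T_xM} \delta_x(rh) \rho(h) \, dh \, d\|T\|(x) & = e \M_f(T) - T(du_r) + O(r^2) \\
& = \partial T(u - u_r) + O(r^2) = O(r^2).
\end{align*}
As $\rho$ is bounded below on $B_{1/2}$, this gives \eqref{eq:defect}.

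Let $r_k = 2^{-k}$. Condition \eqref{eq:test} implies that $\sum_k r_k^2/\omega(r_{k + 1})^2 < \infty$. By \eqref{eq:defect} and monotone convergence, the series
\[
\sum_k \omega(r_{k + 1})^{-2} \fint_{B_{r_k}} \delta_x \, dh
\]
converges for $\|T\|$-almost every $x$. For $r_{k + 1} \le r \le r_k$, its $k$-th term multiplied by $2^m$ is an upper bound for $\omega(r)^{-2} \fint_{B_r} \delta_x \, dh$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regularity}]
By Lemma \ref{lem:defect}, almost every $x$ satisfies $\fint_{B_r} \delta_x \, dh = O(r^{2\alpha})$ for all $\alpha \in (0, 1)$. Fix such a point, write $Q = \vec{T}(x)$, and consider the vector field
\[
X(h) = Q \, u(\exp_x h)
\]
on $T_xM$. By \eqref{eq:expansions}, we have $dX = QA_x + O(|h|^2)$. The definition of $\delta_x$ and Lemma \ref{lem:matrix} give
\[
|\div X - e|Q|_*|^2 + |dX - dX^*|^2 \le C\bigl(\delta_x + |h|^4\bigr).
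\]
So by Lemma \ref{lem:div-curl}, there is an $S$ with $\fint_{B_r} |QA_x - S|^2 \, dh = O(r^{2\alpha})$.

Let $\Pi$ be the orthogonal projection onto $(\ker Q)^\perp = \im Q^*$. As $Q$ is injective on this space, the limit $Z = \lim_{r \searrow 0} \fint_{B_r} \Pi A_x \, dh$ exists, $S = QZ$, and
\begin{equation} \label{eq:projected}
\fint_{B_r} |\Pi A_x - Z|^2 \, dh = O(r^{2\alpha}).
\end{equation}
We have $|Z|_f \le e$ by \eqref{eq:ideal}, and $\tr(QZ) = e|Q|_*$ because the means of $\delta_x$ tend to $0$. Hence $|Z|_f = e$, and $S$ is symmetric and positive semidefinite by Lemma \ref{lem:matrix}. In particular, $S = Z^* Q^*$ vanishes on $(\im Q)^\perp$. Since $Z = \Pi Z$, the map $Z$ vanishes there too.

Next, as $(I - \Pi) Q^* = 0$, we can write
\[
(I - \Pi) A_x Q = (I - \Pi) \bigl(A_x Q - (A_x Q)^*\bigr).
\]
By Lemma \ref{lem:matrix}, the squared norm of this expression is at most $C\delta_x$. Together with \eqref{eq:projected}, this proves \eqref{eq:rate}.

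The maps $h \mapsto r^{-1}(u(\exp_x(rh)) - u(x))$ are uniformly Lipschitz on $B_1$. Let $w$ be a uniform limit along a sequence $r \to 0$. The derivatives converge weakly*, so \eqref{eq:rate} implies that $(dw - Z) Q = 0$. Thus $w - Z$ is constant in the directions of $\im Q$, and as $w(0) = 0$, we have $w = Z$ on $B_1 \cap \im Q$. Since this holds for every limit, $u$ is differentiable along $T$ at $x$ with $d_T u(x) = Z$. This proves \ref{r:all}.

Now suppose that the norm is strictly monotone. Let $\mathcal{A}$ be the compact set of all $A \in \Lin(T_xM; \R^\ndim)$ of rank at most $l$ with $|A|_f \le e$. If $A \in \mathcal{A}$ and $(A - Z) Q = 0$, then $A - Z$ vanishes on $\im Q$ while $Z$ vanishes on its orthogonal complement. Hence
\[
AA^* = ZZ^* + (A - Z)(A - Z)^*.
\]
It follows that $s_i(A) \ge s_i(Z)$ for every $i$. As $|A|_f \le |Z|_f$, strict monotonicity gives $s(A) = s(Z)$, and taking traces, we see that $A = Z$. By compactness, for every $\eta > 0$ there is therefore a constant $C_\eta$ with
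\[
|A - Z|^2 \le \eta + C_\eta |(A - Z) Q|^2 \quad \text{for all } A \in \mathcal{A}.
\]
Since $A_x$ takes values in $\mathcal{A}$, it follows from \eqref{eq:rate} that $\fint_{B_r} |A_x - Z|^2 \, dh \to 0$. Then every limit $w$ as above equals $Z$, so $u$ is differentiable at $x$. This proves \ref{r:monotone}.

Finally, let the norm be strongly convex. Then $|\frac{1}{2}(A_x + Z)|_f^2 \le e^2 - \frac{c}{4} |A_x - Z|^2$, and so
\[
e|Q|_* - \tfrac{1}{2} \delta_x = \tfrac{1}{2} \tr\bigl(Q(A_x + Z)\bigr) \le |Q|_* \Bigl(e - \frac{c}{8e} |A_x - Z|^2\Bigr).
\]
Thus $|A_x - Z|^2 \le C\delta_x$, and \ref{r:convex} follows from Lemma \ref{lem:defect}.
\end{proof}

\section{Proof of Theorem \ref{thm:equivalence}} \label{sct:equivalence}

Since $\pi(u + t\phi)$ is at distance $O(t)$ from $u$, statement \ref{i:harmonic} implies \ref{i:directional}.

\paragraph{From \ref{i:directional} to \ref{i:calibration}.}
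Given $w \in C^\infty(M; \R^\ndim)$, set $z = (1 - t) u + tw$. Then
\[
d(\pi \circ z) = (1 - t) \, d\pi(z) \, du + t P(u) \, dw + O(t^2).
\]
By \eqref{eq:ideal} and \eqref{eq:projection},
\[
E_\infty(\pi \circ z) \le e + t \Bigl(\sup_M |P(u) \, dw|_f + C_0 e \|w^\perp - u^\perp\|_{C^0} - e\Bigr) + O(t^2).
\]
So \ref{i:directional}, applied to $\phi = w - u$, gives
\begin{equation} \label{eq:distance}
\sup_M |P(u) \, dw|_f + C_0 e \|w^\perp - u^\perp\|_{C^0} \ge e.
\end{equation}

Consider the space of pairs $(\psi, \nu)$, where $\psi$ is a continuous $1$-form with values tangent to $N$ along $u$, and $\nu$ is a continuous normal field along $u$. Equip it with the norm $\sup_M |\psi|_f + C_0 e \|\nu\|_{C^0}$. By \eqref{eq:distance}, the point $(0, u^\perp)$ has distance at least $e$ from the subspace of all pairs $(P(u) \, dw, w^\perp)$. The Hahn-Banach theorem provides a functional $\Lambda$ of norm $1$ that vanishes on this subspace and satisfies $\Lambda(0, u^\perp) \ge e$. Set
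\[
T(\psi) = -\Lambda(P(u) \psi, 0).
\]
By the Riesz representation theorem and \eqref{eq:ideal}, this is a current along $u$ with $\M_f(T) \le 1$. Moreover, $T(dw) = \Lambda(0, w^\perp)$ for all smooth $w$. Hence \eqref{eq:weak} holds and $\partial T(u) \ge e$. In particular $T \neq 0$, and \eqref{eq:calibration} follows from \eqref{eq:duality}.

\paragraph{From \ref{i:calibration} to \ref{i:harmonic}.}
For $v \in C^{0, 1}(M; N)$, we use \eqref{eq:duality}, \eqref{eq:weak}, and \eqref{eq:normal} to obtain
\[
E_\infty(v) \M_f(T) \ge \partial T(u) + \partial T(v - u) \ge e \M_f(T) - C \|v - u\|_{C^0}^2.
\]
Since $\M_f(T) > 0$, the map $u$ is $\infty$-harmonic.

\paragraph{The currents in \ref{i:calibration} and \ref{i:pointwise} are the same.}
Let $T$ be a calibration. Theorem \ref{thm:regularity} shows that $d_T u$ exists almost everywhere and satisfies \eqref{eq:pointwise}. By \eqref{eq:rate} and \eqref{eq:average},
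\begin{equation} \label{eq:convergence}
du_r \, \vec{T} \to d_T u \, \vec{T} \quad \text{boundedly, $\|T\|$-almost everywhere.}
\end{equation}
Given $\zeta$ as in \eqref{eq:boundary}, extend it smoothly to $M \times \R^\ndim$. The maps $x \mapsto \zeta(x, u_r(x))$ converge uniformly to a tangent field along $u$. So by \eqref{eq:weak},
\[
\int_M \Bigl(\tr\bigl(\vec{T} \, d_x\zeta(x, u_r)\bigr) + \tr\bigl(d_y \zeta(x, u_r) \, du_r \, \vec{T}\bigr)\Bigr) \, d\|T\| \to 0.
\]
Because of \eqref{eq:convergence}, this is \eqref{eq:boundary}.

Conversely, let $T$ be as in \ref{i:pointwise}. For an orthonormal basis $a_1, \dotsc, a_m$ of $T_xM$, set $\lambda = -\sum_i \sff(d_T u \, a_i, \vec{T}^* a_i)$. This is a bounded normal field along $u$. Testing \eqref{eq:boundary} with $\zeta(x, y) = P(y) g(x, y)$ for a smooth $\R^\ndim$-valued function $g$, we find that
\[
\int_M \tr\bigl(\vec{T} (d_x g + d_y g \, d_T u)\bigr) \, d\|T\| = \int_M g(x, u) \cdot \lambda \, d\|T\|.
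\]
The choice $g = \phi(x)$ shows that $\partial T(\phi) = \int_M \phi \cdot \lambda \, d\|T\|$, which implies \eqref{eq:weak}. The choice $g = y$ and \eqref{eq:pointwise} then give \eqref{eq:calibration}.

\paragraph{Equivalence of \ref{i:harmonic} and \ref{i:cosine}.}
Let $g(t) = E_\infty(\exp_u(tX))$. The first inequality in \eqref{eq:cosine} follows from \ref{i:harmonic}, and the second from Lemma \ref{lem:homotopy} and \eqref{eq:ideal}. So \ref{i:harmonic} implies \ref{i:cosine}. Conversely, every Lipschitz map $v$ that is uniformly close to $u$ has the form $\exp_u X$, with $X$ Lipschitz and $\|X\|_{C^0} = \dist_{C^0}(u, v)$. So \ref{i:cosine} implies \ref{i:harmonic}. \qed

\section{Stationarity} \label{sct:stationarity}

\begin{proof}[Proof of Theorem \ref{thm:stationary}]
Let $\xi$ be a smooth vector field and $\Phi_t(x) = \exp_x(t\xi(x))$. For small $t > 0$, consider $w = u_t \circ \Phi_t$, where $u_t$ is the average with radius $t$. Then $w(x)$ is an average of points of $N$ at distance $O(t)$ from $u(x)$. By \eqref{eq:normal} and Definition \ref{def:calibration},
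\[
T(dw) = e \M_f(T) + O(t^2).
\]
On the other hand, by \eqref{eq:expansions},
\[
dw = G_t (I + t\nabla \xi) + O(t^2), \quad \text{where } G_t(x) = du_t(\Phi_t(x)) \, \tau_{t\xi(x)}.
\]
Lemma \ref{lem:average} gives $|G_t|_f \le e + O(t^2)$, and so $T(G_t) \le e\M_f(T) + O(t^2)$. Therefore,
\begin{equation} \label{eq:almost-stationary}
\int_M \tr(\vec{T} G_t \nabla \xi) \, d\|T\| \ge -Ct.
\end{equation}
Parallel transports along two curves of length $O(t)$ with the same end points differ by $O(t)$. So by \eqref{eq:average}, up to an error $O(t)$, the matrix $G_t(x)$ is the mean of $A_x$ for a probability density that is supported in $B_{Ct}$ and bounded by $Ct^{-m}$. It follows from \eqref{eq:rate} that $\vec{T} G_t \to S$ almost everywhere. Letting $t \searrow 0$ in \eqref{eq:almost-stationary}, and replacing $\xi$ with $-\xi$, we obtain \eqref{eq:stationary}.

Now let $g(t) = \int_M |d\Phi_t \, \vec{T}|_* \, d\|T\|$. As $|d_T u|_f = e$, we infer from \eqref{eq:expansions}, \eqref{eq:pointwise}, and \eqref{eq:stationary} that
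\[
e g(t) \ge \int_M \tr\bigl((I + t \nabla \xi) \vec{T} \, d_T u\bigr) \, d\|T\| - Ct^2 = e g(0) - Ct^2.
\]
This is the first inequality in \eqref{eq:cosine}. The second follows from Lemma \ref{lem:homotopy}, applied to the identity map of $M$. Thus we have \eqref{eq:mass}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:varifold}]
Let $u$ be $\infty$-harmonic, let $T$ be a calibration, and write $Z = d_T u$. Choose a measurable singular value decomposition $\vec{T} = \sum_i s_i \, a_i \otimes b_i$, with $s_i > 0$ and with orthonormal vectors $a_i \in T_xM$ and $b_i \in T_{u(x)} N$. Equation \eqref{eq:pointwise} reads $\sum_i s_i \, b_i \cdot Za_i = e \sum_i s_i$. As $|Z|_\infty = e$, it follows that
\[
Za_i = e b_i \quad \text{and} \quad S = e \sum_i s_i \, a_i \otimes a_i = e (\vec{T} \vec{T}^*)^{1/2}.
\]
Define $W$ by placing the weight $s_i \, d\|T\|(x)$ on the line spanned by $w_i = (a_i, eb_i)$ at $(x, u(x))$. These vectors have constant length. For a vector field $Y = (\xi, \zeta)$ on $M \times N$, we compute
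\[
\sum_i s_i \langle \nabla_{w_i} Y, w_i \rangle = e^{-1} \tr\bigl(S(\nabla_x \xi + d_y \xi \, Z)\bigr) + e \tr\bigl(\vec{T}(d_x \zeta + d_y \zeta \, Z)\bigr).
\]
The second term has integral $0$ by \eqref{eq:boundary}. To see that the first has integral $0$ too, extend $\xi$ smoothly to $y \in \R^\ndim$, test \eqref{eq:stationary} with $x \mapsto \xi(x, u_r(x))$, and note that $du_r \, S \to ZS$ by \eqref{eq:convergence}. So $W$ is stationary.

Conversely, suppose that $W$ is given, with total mass $w_0 > 0$. Then $T(\psi) = \int b \cdot \psi(a) \, dW$ defines a current along $u$ with $\M_f(T) \le e w_0$. For the vector field $(0, P(y) g(x, y))$, stationarity means that
\[
\int b \cdot (d_x g \, a + d_y g \, b) \, dW = -\int g \cdot \sff(b, b) \, dW.
\]
With $g = \phi(x)$, we obtain $\partial T(\phi) = -\int \phi \cdot \sff(b, b) \, dW$ and hence \eqref{eq:weak}. With $g = y$, we obtain $\partial T(u) = e^2 w_0 \ge e \M_f(T)$. In view of \eqref{eq:duality}, the current $T$ is a calibration.
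\end{proof}

\section{Integrands without symmetry} \label{sct:general}

In this section, we prove Theorem \ref{thm:general}. Let $\K$ be the set of all $(x, A)$ with $A \in \Lin(T_xM; T_{u(x)} N)$ and $F(x, u(x), A) = e$. It is compact and non-empty. For $w \in C^\infty(M; \R^\ndim)$ and $s \in \R$, define
\[
\ell_{w, s}(x, A) = F_A(x, u, A)(dw + sA) + F_y(x, u, A)(w + su).
\]
We call a probability measure on $\K$ a \emph{multiplier} if it annihilates all of these functions. The role of the defect is now played by
\[
D(x, A; A') = F(x, u, A') - F(x, u, A) - F_A(x, u, A)(A' - A) \ge 0.
\]
By strict convexity and compactness, for all $R, \eta > 0$ there is a $c > 0$ such that
\begin{equation} \label{eq:strict}
D(x, A; A') \ge c \quad \text{if } (x, A) \in \K, \ |A'| \le R, \text{ and } |P(u(x)) A' - A| \ge \eta.
\end{equation}

\paragraph{Step 1: statement \ref{i:directional} yields a multiplier.}
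For $\phi = w + su$, we have
\[
F(x, u + t\phi, du + t \, d\phi) = F(x, u, du) + t \ell_{w, s}(x, du) + o(t)
\]
uniformly outside a null set. Suppose that $\ell_{w, s} < 0$ on $\K$. By compactness, there is then a $c > 0$ such that $\ell_{w, s}(x, du) \le -c$ wherever $e - c \le F(x, u, du) \le e$. Hence $E_F(\pi(u + t\phi)) \le e - ct + o(t)$, contrary to \ref{i:directional}. So the linear space of the functions $\ell_{w, s}$ does not meet the open cone of negative functions in $C^0(\K)$. Separating the two gives a multiplier.

\paragraph{Step 2: a multiplier is concentrated on the graph of $du$.}
Let $\nu$ be a multiplier. Using $\ell_{u_r, -1}$, we see that $\int_\K F_A(x, u, A)(du_r - A) \, d\nu = O(r)$. As $F$ is locally Lipschitz, we also have $F(x, u(x), A_x(h)) \le e + C|h|$. So by \eqref{eq:average},
\[
\int_\K \int_{T_xM} D(x, A; A_x(rh)) \rho(h) \, dh \, d\nu(x, A) \le Cr.
\]
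Summing over dyadic radii, we conclude that $\fint_{B_r} D(x, A; A_x) \, dh \to 0$ for $\nu$-almost every $(x, A)$. Since $(I - P(u(x))) A_x(h) = O(|h|)$, it follows from \eqref{eq:strict} that $\fint_{B_r} |A_x - A|^2 \, dh \to 0$. As in Section \ref{sct:pointwise}, this means that $u$ is differentiable at $x$ with $du(x) = A$. The projection $\mu$ of $\nu$ to $M$ therefore has the properties required in the theorem, and \eqref{eq:Lebesgue} holds almost everywhere.

Conversely, if $\mu$ is as in the theorem, then $du_r \to du$ boundedly $\mu$-almost everywhere by Lemma \ref{lem:average}. So \eqref{eq:EL} also holds for $\phi = u$, and the image of $\mu$ under $x \mapsto (x, du(x))$ is a multiplier. In particular, \eqref{eq:Lebesgue} holds for every such $\mu$.

\paragraph{Step 3: the measure $\mu$ yields \ref{i:harmonic}.}
Fix $R > 0$. We claim that
\begin{equation} \label{eq:lower}
\int_M F(x, w, dw) \, d\mu \ge e + \frac{1}{2} \int_M D(x, du; dw) \, d\mu - o(\epsilon)
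\end{equation}
as $\epsilon \searrow 0$, uniformly for all smooth $w$ with $|dw| \le R$ and $|w - u| + |(I - P(u)) \, dw| \le \epsilon$. Indeed, $\mu$-almost everywhere,
\[
F(x, w, dw) = e + \ell_{w, -1}(x, du) + D(x, du; dw) + \mathcal{E},
\]
where $\mathcal{E} = F(x, w, dw) - F(x, u, dw) - F_y(x, u, du)(w - u)$. The second term has integral $0$. Given $\sigma > 0$, the uniform continuity of $F_y$ on compact sets provides an $\eta > 0$ such that, for small $\epsilon$, we have $|\mathcal{E}| \le \sigma \epsilon$ wherever $|P(u) \, dw - du| < \eta$. At all other points, $|\mathcal{E}| \le C\epsilon \le \frac{1}{2} D$ for small $\epsilon$, by \eqref{eq:strict}. This proves \eqref{eq:lower}.

The maps $v \in C^{0, 1}(M; N)$ with $E_F(v) \le e$ are uniformly Lipschitz. For such a map, \eqref{eq:average} and Jensen's inequality give
\begin{equation} \label{eq:Jensen}
F(x, v_r, dv_r) \le E_F(v) + Cr.
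\end{equation}
We may apply \eqref{eq:lower} to $w = v_r$ with $\epsilon = C(\|v - u\|_{C^0} + r)$. Letting $r \searrow 0$, we obtain $E_F(v) \ge e - o(\|v - u\|_{C^0})$. This is \ref{i:harmonic}, which in turn implies \ref{i:directional}.

\paragraph{Step 4: stationarity.}
Let $G(x, y, A) = \frac{\partial}{\partial t}|_{t = 0} F(\Phi_t(x), y, A \, d\Phi_t(x)^{-1})$, a continuous function. For small $t > 0$, set $w = u_{t^2} \circ \Phi_t$. Evaluating \eqref{eq:Jensen} for $v = u$ at the point $\Phi_t(x)$, we find that
\[
F(x, w, dw) + t G(x, w, dw) \le e + o(t).
\]
Inequality \eqref{eq:lower} applies with $\epsilon = Ct$, so
\[
\frac{1}{2} \int_M D(x, du; dw) \, d\mu + t \int_M G(x, w, dw) \, d\mu \le o(t).
\]
The first integral therefore tends to $0$, and $dw \to du$ in measure by \eqref{eq:strict}. Dropping that integral and dividing by $t$, we obtain $\int_M G(x, u, du) \, d\mu \le 0$. The same holds for $-\xi$, and \eqref{eq:Noether} follows. \qed

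\section{Examples} \label{sct:examples}

\begin{proof}[Proof of Proposition \ref{prp:sharp}]
\ref{s:cosine} The inclusion of the equator in the unit sphere $S^2$ satisfies Theorem \ref{thm:equivalence}\ref{i:pointwise}, with $\vec{T} = du^*$ and the length measure. Moving it north by the distance $\theta$ multiplies $E_\infty$ by $\cos \theta$. Similarly, for $p = \infty$, the identity map of $S^2$ is calibrated by the length measure of the equator, with $\vec{T}$ the projection onto its tangent line. The same motion gives equality in \eqref{eq:mass}.

\ref{s:everywhere} In spherical coordinates, let $u(\theta, \varphi) = (\sin \theta \cos 2\varphi, \sin \theta \sin 2\varphi, \cos \theta)$. This map is Lipschitz, and it is not differentiable at the poles. One computes
\[
|du|^2 = 5 \quad \text{and} \quad -\div(\sin^3 \theta \, \nabla u) = 5 \sin^3 \theta \, u.
\]
Hence $T(\psi) = \int_{S^2} \sin^3 \theta \, \tr(du^* \psi)$ is a calibration.

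For the other two parts, let $M = \R^m/\Z^m$, with coordinates $(t, z) \in \R^{m - 1} \times \R$ and the metric
\[
(1 + \sin^2 \pi z)(|dt|^2 + dz^2).
\]
Let $\Sigma = \{z = 0\}$, and let $N$ be a flat torus. Suppose that $u$ is linear on $\Sigma$, and that its tangential derivative $Z$ (with $Z \partial_z = 0$) satisfies $|Z|_f = E_\infty(u) = e > 0$. Choose a constant matrix $Q$ with $|Q| = 1$ and $\tr(QZ) = e|Q|_*$. By \eqref{eq:ideal}, we may assume that its image is tangent to $\Sigma$. Let $\|T\|$ be the area measure of $\Sigma$ and $\vec{T} = Q$. Then \eqref{eq:pointwise} holds, and \eqref{eq:boundary} is the divergence theorem on $\Sigma$. So $T$ is a calibration for $u$.

\ref{s:monotone} If strict monotonicity fails, then after a permutation there are $y_1, \dotsc, y_{l - 1} \ge 0$ such that $s \mapsto f(y_1, \dotsc, y_{l - 1}, s, 0, \dotsc, 0)$ is constant on some interval $[a, b]$ with $0 \le a < b$. Being even and convex, this function is then constant on $[0, b]$. For a suitable rectangular torus $N$, the map
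\[
u(t, z) = \bigl(y_1 t_1, \dotsc, y_{l - 1} t_{l - 1}, b \dist(z, \Z), 0, \dotsc, 0\bigr)
\]
is well defined and of the above type. It is differentiable at no point of $\Sigma$. Near any other point, $|du|_f$ is bounded by a constant less than $e$. So by Lemma \ref{lem:defect}, every calibration is supported in $\Sigma$.

\ref{s:rate} Take $m = 4$ and $N = \R^3/\Z^3$. Fix $\eta \in C_0^\infty(B_{1/2})$ on $\R^3$ with $0 \le \eta \le 1$ and $\eta = 1$ on $B_{1/4}$. For an integer $j \ge 3$, set $\sigma = j^{-3}$ and
\[
g(t) = 1 + \sum_{a \in j^{-1} \Z^3} \frac{\sigma \, \eta(j(t - a))}{\sqrt{|t - a|^2 + \sigma^2}}, \qquad Y = \nabla \log g.
\]
Then $1 \le g \le 2$. Since $(|t|^2 + \sigma^2)^{-1/2}$ is superharmonic, we have $\Delta g \le C j^3 \sigma = C$. With constants independent of $j$, it follows that
\begin{equation} \label{eq:Y}
\div Y \le C - |Y|^2, \qquad |Y| \le C\sigma^{-1}, \qquad |dY| \le C \sigma^{-2}.
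\end{equation}
Moreover, $|Y| \ge c/\sigma$ on the union $G$ of the shells $\sigma \le |t - a| \le 2\sigma$, which has volume $\frac{28\pi}{3} \sigma^2$ in $\R^3/\Z^3$.

Let $r_k = 2^{-k}$ and $a_k = \min\{1, r_k^2/\omega(2r_k)^2\}$ for $k \ge 1$. As \eqref{eq:test} fails, $\sum_k a_k = \infty$. Then $b_k = a_k/(a_1 + \dots + a_k)$ satisfies $b_k = o(a_k)$ and $\sum_k b_k = \infty$. We keep only the indices with $64 r_k \le b_k \le 3^{-6}$; the sum still diverges. Let $\sigma_k$, $Y_k$, and $G_k$ belong to $j = \lceil b_k^{-1/6} \rceil$. Then $b_k/64 \le \sigma_k^2 \le b_k$, so
\begin{equation} \label{eq:scales}
r_k \le \sigma_k^2 \to 0, \qquad \sum_k \sigma_k^2 = \infty, \qquad \frac{r_k}{\sigma_k \, \omega(2r_k)} \to \infty.
\end{equation}
Translate the pairs $(Y_k, G_k)$ by independent, uniformly distributed vectors. By the second Borel-Cantelli lemma and Fubini's theorem, we can fix the translations such that almost every $t$ lies in infinitely many of the sets $G_k$.

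Choose $\chi \in C_0^\infty((\frac{1}{2}, 1))$ with $0 \le \chi \le 1$ and $\chi \not\equiv 0$. For $|z| \le \frac{1}{2}$, define
\[
u(t, z) = t + \epsilon \sum_k r_k^2 \, \chi(z/r_k)^2 \, Y_k(t).
\]
If $\epsilon > 0$ is small, then for $r_k/2 \le z \le r_k$, we obtain from \eqref{eq:Y} and \eqref{eq:scales} that
\begin{align*}
|d_t u|^2 + |\partial_z u|^2 & = 3 + \epsilon r_k^2 \chi^2 \bigl(2 \div Y_k + \epsilon r_k^2 \chi^2 |dY_k|^2 + 4\epsilon (\chi')^2 |Y_k|^2\bigr) \\
& \le 3 + C \epsilon r_k^2 \le 3(1 + \sin^2 \pi z),
\end{align*}
where the norms are Euclidean. So $u$ is Lipschitz with $E_\infty(u) = \sqrt{3}$, and it has a calibration $T$ as above.

Let $x = (t, 0)$ be a point of differentiability. Then $du(x) \partial_z = 0$, because $u(t, z) = t$ for $-\frac{1}{2} \le z \le 0$. If $t \in G_k$ and $k$ is large, then $|Y_k(t')| \ge c/\sigma_k - C \ge c/(2\sigma_k)$ for $|t' - t| \le r_k$. Hence $|\partial_z u| \ge c' r_k/\sigma_k$ on a fixed fraction of the ball of radius $2r_k$ about $x$. In this ball, parallel transport changes $\partial_z$ only by $O(r_k)$. Therefore,
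\[
\fint_{B_{2r_k}} |A_x - du(x)|^2 \, dh \ge c'' \frac{r_k^2}{\sigma_k^2},
\]
and the claim follows from \eqref{eq:scales}.
\end{proof}

The last example uses small, fast loops. This is the mechanism behind the Goh condition in optimal control \cite{Goh:66}.

\begin{proof}[Proof of Proposition \ref{prp:counterexample}]
Let $M = \R/\Z$. Let $N$ be the Heisenberg manifold, the quotient of $\R^3$ by the maps $y \mapsto (y_1 + a, y_2 + b, y_3 + c + ay_2)$ with $a, b, c \in \Z$, with any Riemannian metric. The forms $dy_1$, $dy_2$, and $\vartheta = dy_3 - y_1 \, dy_2$ descend to $N$. Let $q$ be the norm on $\R^3$ whose unit ball consists of the points at distance at most $1$ from the unit disc in $\R^2 \times \{0\}$. Then $q^2$ is of class $C^1$, and $q(w) = |w_3|$ if $w_1^2 + w_2^2 \le w_3^2$. We consider
\[
F(y, \dot{y}) = q\bigl(\dot{y}_1, \dot{y}_2, \vartheta(\dot{y})\bigr)^2 \quad \text{and} \quad u(x) = (0, 0, x),
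\]
so that $F(u, \dot{u}) = 1$ everywhere.

For a Lipschitz map $\phi$, the curve $y = \pi(u + t\phi)$ has periodic components $y_1$ and $y_2$ of size $O(t)$ in $C^{0, 1}$. Thus $\vartheta(\dot{y}) = 1 + O(t)$ and
\[
\int_0^1 \vartheta(\dot{y}) \, dx = 1 - \int_0^1 y_1 \dot{y}_2 \, dx = 1 + O(t^2).
\]
For small $t$, it follows that $\int_0^1 F(y, \dot{y}) \, dx = \int_0^1 \vartheta(\dot{y})^2 \, dx = 1 + O(t^2)$. This gives \ref{i:directional}, and also \eqref{eq:EL} for the Lebesgue measure.

Now let $r = 1/(2\pi k)$ for a positive integer $k$, and define the closed curve $v$ by
\[
v_1 = \frac{r}{2} \cos \frac{x}{r}, \qquad v_2 = \frac{r}{2} \sin \frac{x}{r}, \qquad v_3 = \Bigl(1 - \frac{r}{8}\Bigr) x + \int_0^x v_1 \dot{v}_2 \, dx'.
\]
Then $\dot{v}_1^2 + \dot{v}_2^2 = \frac{1}{4}$ and $\vartheta(\dot{v}) = 1 - \frac{r}{8}$. So $E_F(v) = (1 - \frac{r}{8})^2$, while $\dist_{C^0}(u, v) = O(r)$. Hence \ref{i:harmonic} fails.
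\end{proof}

\end{document}
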